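\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\fD}{\mathfrak D}
\DeclareMathOperator{\Gal}{Gal}

\title[Isolated points of characteristic varieties]
{A uniform bound for isolated points of characteristic varieties of fibered surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Characteristic variety, orbifold pencil, monodromy, abelian covering, irregularity}
\subjclass[2020]{Primary 14H30; Secondary 14D05, 14D07, 14F35}

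\begin{document}

\begin{abstract}
Consider a complex surface fibered by curves of genus $g$ with $n$ punctures, and a character of its fundamental group that is nontrivial at the punctures and has nonzero first cohomology. We show that either the order of the character on the fiber is bounded in terms of $g$ and $n$ only, or the character comes from an orbifold pencil after a finite base change. This gives bounds, independent of the surface, for the relative irregularity of abelian coverings. The proof compares the monodromy representations at the Galois conjugates of the character.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Principal results}
The \emph{characteristic variety} $\Sigma(U)$ of a smooth complex quasi-projective variety $U$ is the set of characters $\chi\colon\pi_1(U)\to\C^*$ with $H^1(U,\chi)\ne0$. It governs the Alexander polynomials of $U$ and the irregularity of its abelian coverings. We use the following theorem of Artal, Cogolludo and Matei \cite[Theorem~1]{ACM}, which completes results of Beauville, Simpson and Arapura \cite{Be,Si,Ar}: \emph{each irreducible component of $\Sigma(U)$ is either an isolated point of finite order or the pull-back of a component of the characteristic variety of an orbifold curve under a surjective orbifold morphism.} Such a morphism is called an \emph{orbifold pencil}.

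Isolated points need not come from pencils \cite{AC}, and the theorem says nothing about their order. For trigonal curves, Degtyarev \cite{De1,De2} found restrictions that do not depend on the degree of the curve. We consider the general form of this problem: \emph{are the isolated points of a fibered surface controlled by the topology of the fiber alone?}

A \emph{fibration of type $(g,n)$} is a map $U=X\smallsetminus D\to B$, where $B$ is a smooth connected affine curve, $X\to B$ is a smooth projective family of connected curves of genus $g$, and the divisor $D$ is finite \'etale of degree $n$ over $B$. Any fibered surface takes this form once finitely many fibers are removed. Denote the fiber of $U$ by $F$.

A character is \emph{essential} if it is nontrivial on $\pi_1(F)$ and on the loop about each puncture of $F$. A point of $\Sigma(U)$ is \emph{sporadic} if it is isolated in $\Sigma(U\times_BB')$ for every connected finite \'etale covering $B'\to B$. Thus, a point that is not sporadic comes from an orbifold pencil after a base change.

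\begin{theorem}\label{th.main}
There is a constant $N(g,n)$ such that, for any fibration of type $(g,n)$, the restriction to $\pi_1(F)$ of any essential sporadic character has order at most $N(g,n)$. The number of these characters is also bounded in terms of $g$ and $n$.
\end{theorem}

No assumption is made on the genus of $B$, on the number of singular fibers, or on the monodromy. Theorem~\ref{th.main} is proved in~\S\ref{s.proof}. The base change cannot be omitted: there are fibrations of type $(0,6)$ with essential isolated points of arbitrarily large order on the fiber, see~\S\ref{s.example}.

Now, let $S$ be a smooth projective surface fibered by curves of genus $g$, and let $R\subset S$ be a curve meeting a general fiber at $n$ points. Let $\tilde S\to S$ be a desingularized connected abelian covering unramified outside $R$, and let $\tilde S\to\tilde B$ be the Stein factorization of the induced fibration. A smooth projective curve is a \emph{common quotient} if every general fiber of $\tilde S\to\tilde B$ maps onto it. The Jacobian of a common quotient is a constant factor of the Jacobians of the fibers. The next theorem says that the relative irregularity cannot be large unless there is a large factor of this kind.

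\begin{theorem}\label{th.irr}
If all common quotients have genus at most $\gamma$, then $q(\tilde S)-g(\tilde B)$ is bounded by a constant depending on $g$, $n$ and $\gamma$ only.
\end{theorem}

\begin{corollary}\label{cor.plane}
Let $R\subset\mathbb P^2$ be a reduced curve of degree $d$ with a point $O$ of multiplicity $d-n$, containing no line through $O$. Consider an abelian covering of $\mathbb P^2$ branched along $R$. If the preimages of general lines through $O$ have no common quotient of genus greater than $\gamma$, then the irregularity of the covering is bounded in terms of $n$ and $\gamma$, independently of $d$ and of the degree of the covering.
\end{corollary}

Both statements are proved in~\S\ref{s.irr}.

\begin{remark}
The proof is by contradiction and gives no value for $N(g,n)$. Theorem~\ref{th.main} does not treat characters that are trivial at some of the punctures. For the irregularity this is no loss, as such punctures can be filled in.
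\end{remark}

\subsection{Earlier work}
The closest published results known to us are those of \cite{De1,De2}. They describe the dihedral coverings and the one-variable Alexander modules of trigonal curves, and they are explicit. They rely on dessins d'enfants and on the fact that the monodromy of a non-isotrivial trigonal curve is a subgroup of genus zero in the modular group. For larger fibers, the monodromy usually has infinite index in the mapping class group.

Two other situations are well understood. Landesman and Litt \cite{LL} prove vanishing theorems for families that dominate the moduli space of curves. Lawrence and Sawin \cite{LS} study the monodromy at a general character for a fixed family of hypersurfaces in an abelian variety; there the exceptional set depends on the family. In Theorem~\ref{th.main}, the family is arbitrary and the bound is uniform.

Several ideas in the proof are borrowed. The comparison of the Betti and de Rham algebraic structures on the group of characters is due to Simpson \cite{Si}. The use of the Hermitian forms at all Galois conjugates is familiar from \cite{DM}. The limit in \S\ref{s.limit} is an instance of the degeneration of connections to Higgs fields, due to Deligne and Simpson, and the count of zeros in \S\ref{s.zeros} replaces the negativity of Picard bundles \cite{FL}.

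\subsection{Contents of the paper}
An invariant of the monodromy lies in the unitary part of $H^1(F,\chi)$. In \S\ref{S.forms}, we show that the dimension of this part is a function of $\chi$ of bounded complexity. In \S\ref{S.torus}, we prove that a torus of characters along which the unitary part persists is fixed by a finite index subgroup of the monodromy. In \S\ref{S.proofs}, these facts are applied to the torus in which the Galois conjugates of characters of large order become equidistributed.

\section{Twisted forms}\label{S.forms}

In this section, we introduce the unitary part of the twisted cohomology and study its dependence on the character.

\subsection{The Hodge bundle}\label{s.bundle}
After a base change, $D$ consists of sections $P_1,\dots,P_n$. We let $x$ run over the universal covering of $B$ and identify the cohomology groups of the fibers $F_x\subset X_x$ for all $x$. For $\chi\ne1$, the space $H^1(F,\chi)$ has dimension
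$$r=2g-2+n,$$
and we assume that $r>0$. We compute this space by multivalued forms with multipliers $\chi$.

For $\alpha\in H^1(F,\C)$, put $\chi_\alpha=\exp(2\pi i\alpha)$, and let $s_j(\alpha)$ be the value of $\alpha$ on the loop about $P_j$, so that $\sum s_j(\alpha)=0$. Fix a real class $\alpha_0$ with $\chi_{\alpha_0}$ essential, and put $k_j=\lfloor s_j(\alpha_0)\rfloor$. Let $L(x,\alpha)$ be the line bundle on $X_x$ whose local sections are holomorphic functions with multipliers $\chi_\alpha$ that have the form $z^{s_j(\alpha)-k_j}h(z)$ at $P_j$, with $h$ holomorphic. Put
$$E(x,\alpha)=H^0\bigl(X_x,K(D)\otimes L(x,\alpha)\bigr).$$
These objects depend on $\alpha_0$ only through the integers $k_j$.

A pair $(x,\alpha)$ is \emph{regular} if no $s_j(\alpha)$ is an integer and $H^0(L(x,\alpha))=0$. If $n>0$, then $\deg L=\sum k_j$ lies between $1-n$ and $-1$, and the last condition is automatic. If $n=0$, it means that $L$ is nontrivial. Over the set of regular pairs, $E(x,\alpha)$ is a holomorphic subbundle of $H^1(F,\chi_\alpha)$. Indeed, its dimension is constant by the Riemann--Roch theorem, and a primitive of an exact form in $E$ would be a section of $L$.

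If $\alpha$ is real, $\chi=\chi_\alpha$ is essential, and $\lfloor s_j(\alpha)\rfloor=k_j$, then $(x,\alpha)$ is regular and $E(x,\alpha)$ is the first summand of the Hodge decomposition
$$H^1(F,\chi)=H^{1,0}_x(\chi)\oplus H^{0,1}_x(\chi),\qquad
H^{0,1}_x(\chi)=\overline{H^{1,0}_x(\bar\chi)},$$
see \cite{DM,Zu}. The summands are orthogonal and definite for the Hermitian intersection form.

\subsection{The unitary part}\label{s.unitary}
For an essential unitary character $\chi$ of $\pi_1(F)$, put
$$W^+(\chi)=\bigcap_xH^{1,0}_x(\chi),\qquad
W^-(\chi)=\bigcap_xH^{0,1}_x(\chi),\qquad W=W^+\oplus W^-.$$
The group $\pi_1(B)$ is free, and we fix a splitting $\pi_1(U)=\pi_1(F)\rtimes\pi_1(B)$. Then any subgroup $\Gamma\subset\pi_1(B)$ fixing $\chi$ acts on $H^1(F,\chi)$. For $\chi\neq1$ and a character $\nu$ of $\Gamma$, the Hochschild--Serre sequence gives
\begin{equation}\label{eq.HS}
H^1\bigl(\pi_1(F)\rtimes\Gamma,\chi\nu\bigr)=\bigl(H^1(F,\chi)\otimes\nu\bigr)^\Gamma.
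\end{equation}

\begin{lemma}\label{lem.unitary}
Let $\chi$ be essential and of finite order, and let $\Gamma$ have finite index. Then $H^1(F,\chi)$ is a semisimple $\Gamma$-module, and $W(\chi)$ is the sum of its unitary isotypic components. In particular, $W(\chi)$ contains all $\Gamma$-invariants.
\end{lemma}

\begin{proof}
The spaces $W^\pm$ are invariant and definite, hence unitary. The module in question is a summand of the cohomology of a family of smooth projective curves. By \cite[1.12--1.13]{Del}, it is a sum $\bigoplus S_i\otimes M_i$, compatibly with the Hodge decomposition, where the $M_i$ are constant complex Hodge structures and the $S_i$ are distinct irreducible local systems, each carrying a polarizable complex variation of Hodge structure that is unique up to shift. If $S_i$ is unitary, uniqueness shows that it has a single Hodge type. Then $S_i\otimes M_i\subset W$.
\end{proof}

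Fix a point $b$ of the universal covering of $B$. For a regular pair $(b,\alpha)$, let $W_b^+(\alpha)$ be the space of classes whose image in $H^1(F,\chi_\alpha)/E(x,\alpha)$ vanishes to order at least $r$ at $x=b$. For essential unitary $\chi=\chi_\alpha$ and $k_j=\lfloor s_j(\alpha)\rfloor$, we write $W_b^+(\chi)$ and put $W_b^-(\chi)=\overline{W_b^+(\bar\chi)}$.

Write $E(x,\alpha)$ locally as the kernel of a holomorphic matrix $M(x)$. The generic rank of the span of the rows of $M,M',\dots,M^{(i)}$ increases strictly with $i$ until this span becomes independent of $x$. This happens for some $i<r$. Hence, $W_b^\pm(\chi)=W^\pm(\chi)$ for $b$ outside a discrete set. From now on, \emph{we choose $b$ so that these equalities hold for all essential $\chi$ of finite order.}

\subsection{Bounded complexity}
Below, `definable' refers to the o-minimal structure $\R_{\mathrm{an,exp}}$. We use the theorem of Peterzil and Starchenko \cite{PS}: theta functions and the uniformization of the universal principally polarized abelian variety are definable on the set of pairs $(\Omega,u+\Omega v)$ with $\Omega$ in the Siegel fundamental domain and $u,v\in[0,1]^g$.

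\begin{proposition}\label{prop.tame}
There is a definable family of functions, depending on $g$ and $n$ only, with the following property. For any fibration of type $(g,n)$ and any $b$, the group $H^1(F,\Z)$ has a basis in which $s_1,\dots,s_{n-1}$ are the last coordinates and the function $\alpha\mapsto\dim W_b^+(\chi_\alpha)$, on the essential points of the unit cube, belongs to this family.
\end{proposition}

\begin{proof}
Consider the triples consisting of
\begin{itemize}
\item[--] a smooth $n$-pointed curve $\mathcal X$ of genus $g$ over $\C[x]/(x^r)$, with closed fiber $C$;
\item[--] a divisor $A=A_+-cQ$ on $C$, where $A_+$ is effective of degree $g$, $Q$ is a point, and $g\le c\le g+n$;
\item[--] a differential $\Theta$ on $C$ with simple poles, whose divisor of residues differs from $A$ at the marked points only.
\end{itemize}
Up to isomorphism, they all occur in one algebraic family over a base $\mathcal Z$ of finite type.

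The operator $\nabla=d+\Theta$ is a connection on $\cO(A)$ with logarithmic poles at the marked points. It extends canonically to $\mathcal X$: if $\mathcal X$ is glued from two trivial affine pieces by $\exp\xi$, where the vector field $\xi$ is divisible by $x$, the bundle is glued by $\exp\nabla_\xi$. Cartan's formula identifies the first hypercohomology of the relative logarithmic de Rham complex with that of the closed fiber, tensored by $\C[x]/(x^r)$. This is the Gauss--Manin trivialization. Let $w$ be the dimension of the space of constant classes represented by global relative forms. The construction involves only coherent cohomology and linear algebra, so it commutes with specialization over a dense open subset of any subvariety of $\mathcal Z$. Thus, $w$ is a constructible function on $\mathcal Z$.

If $\mathcal X$ is the jet of our fibration at $b$, the function $\exp\int\Theta$ has essential unitary multipliers $\chi$, and the residues of $\nabla$ lie in $(0,1)$, then $w=\dim W_b^+(\chi)$. It remains to relate $\chi$ to $(A,\Theta)$ definably.

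For a real divisor $\fD=\sum\rho_jQ_j$ of degree zero on $C$, let $\Theta_\fD$ be the differential with simple poles, residues $\fD$, and purely imaginary periods. It is definable in $(C,\fD)$. This is clear if $g=0$. Otherwise, it follows from \cite{PS} and the classical formula
$$\Theta_\fD=2\partial_z\sum\rho_j\log\|\vartheta\|(z-Q_j-\kappa),$$
where $\kappa$ is a general point of the theta divisor. If $\fD$ is integral, the periods of $\Theta_\fD/2\pi i$ define an element of $H^1(C,\R/\Z)$, which is the Abel--Jacobi image of $\fD$ up to sign. Choose a basis of $H^1(C,\Z)$ whose period matrix lies in the Siegel domain, and let $\ell(\fD)\in[0,1)^{2g}$ be the lift of this element. By \cite{PS}, it is definable.

Complete the basis by the integral classes
$$\epsilon_j=[\Theta_{P_j-P_n}]/2\pi i-\ell(P_j-P_n),\qquad j<n.$$
Given an essential point $\alpha=u+\sum s_j\epsilon_j$ of the unit cube, with $u\in H^1(C,\R)$, put $k_j=\lfloor s_j(\alpha)\rfloor$. By Jacobi inversion, there is a divisor $A$ as above such that
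$$\ell\Bigl(A-\sum_{j\le n}k_jP_j\Bigr)\equiv u-\sum_{j<n}s_j\,\ell(P_j-P_n)\pmod{\Z^{2g}}.$$
This condition is definable, as both sides are bounded. For $\fD=A+\sum(s_j-k_j)P_j$, the function $\exp\int\Theta_\fD$ has multipliers $\chi_\alpha$. Therefore, $\dim W_b^+(\chi_\alpha)=w(\mathcal X,A,\Theta_\fD)$ is definable in $\alpha$, with $\mathcal X$ and the basis as parameters.
\end{proof}

\section{Tori of characters}\label{S.torus}

In positive genus, the monodromy may move the characters themselves. This section shows that it does not move those that we need.

\begin{proposition}\label{prop.torus}
Let $V\subset H^1(F,\R)$ be a rational subspace, and let $\alpha_0$ be a rational class with $\chi_{\alpha_0}$ essential. Assume that $W^+(\chi_\alpha)\ne0$ for all rational $\alpha\in\alpha_0+V$ close to $\alpha_0$. Then a finite index subgroup of $\pi_1(B)$ fixes $V$ pointwise.
\end{proposition}

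\subsection{The reduction}
Let $\Omega_x=H^0(X_x,K(D))$. As a real vector space,
$$H^1(F,\C)=\Omega_x\oplus H^1(X_x,\R).$$
Take $\alpha\in V\cup iV$. At an arbitrary point, with local coordinate $x=0$, write $\alpha=\theta+\mu$ according to this decomposition. Extend $\theta$ to a holomorphic family $\theta_x\in\Omega_x$ with constant residues. Let $\dot\theta\in H^1(X_0,\C)$ be the derivative of $[\theta_x]$ at $0$, and let $v$ be its image in $H^1(X_0,\cO)$. Thus, $v$ is the value on $\theta$ of the second fundamental form of the subbundle $\Omega_x$.

\begin{lemma}\label{lem.v}
Under the hypotheses of Proposition~\ref{prop.torus}, one has $v=0$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop.torus}]
Write $\alpha=\theta(x)+\mu(x)$ at each point. By Lemma~\ref{lem.v}, the derivatives of $\theta(x)$ lie in $\Omega_x$. Those of $\mu(x)$ lie in the complementary space, so both summands are constant.

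Let $\alpha\in V$. Then $\theta$ is a real class lying in every $\Omega_x$. Such a class is determined by its residues; hence, it is invariant under the monodromy. The $\Omega_x$-component of $i\alpha$ is $i\theta+2i\mu^{1,0}$. It is also constant, and therefore so are $\mu^{1,0}$ and the Hodge norm of $\mu$. Thus, the monodromy orbit of $\alpha$ is bounded. If $\alpha$ is integral, the orbit is finite.
\end{proof}

The rest of the section is the proof of Lemma~\ref{lem.v}. We assume that $v\ne0$, so that $g\ge1$ and $\theta\ne0$.

\subsection{Passing to the limit}\label{s.limit}
Use the integers $k_j$ defined by $\alpha_0$. For finitely many points $x_i$, the condition $\bigcap E(x_i,\alpha')\ne0$ is analytic on the set of $\alpha'\in\alpha_0+V_\C$ for which all pairs $(x_i,\alpha')$ are regular. This set is connected, and the condition holds at its rational points near $\alpha_0$. Hence, it holds everywhere. It follows that, for each $\alpha'\in\alpha_0+V_\C$,
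\begin{equation}\label{eq.common}
\text{the spaces $E(x,\alpha')$ with $(x,\alpha')$ regular have a common nonzero vector.}
\end{equation}

Choose a sequence of reals $t\to\infty$ such that no $s_j(\alpha_0+t\alpha)$ is an integer and $t\mu$ converges modulo $H^1(X_0,\Z)$. Up to an element of this lattice, which changes nothing, $\alpha_0+t\alpha$ equals $\alpha_t=\beta_0+t\theta+o(1)$. Here $\beta_0$ is real and has the same $s_j$ as $\alpha_0$. Put
$$\lambda=1/2\pi it,\qquad x=\lambda\tau,\qquad\beta_\tau=\beta_0-\tau\dot\theta/2\pi i.$$
Then $\alpha_t-t[\theta_x]\to\beta_\tau$, locally uniformly in $\tau\in\C$. The bundle $L_\tau=L(0,\beta_\tau)$ moves in the Picard variety with constant velocity, a nonzero multiple of $v$. We can assume that
\begin{equation}\label{eq.avoid}
\text{if $n=0$, then either $v\cup\theta\ne0$ or all $L_\tau$ are nontrivial.}
\end{equation}
Indeed, if $n=0$, then $\alpha=i\alpha_1$ with $\alpha_1\in V$, and $\theta=2i\alpha_1^{1,0}$. If $v\cup\theta=0$, the class $\alpha_1^{0,1}$ is not proportional to $v$. Then it suffices to replace $\alpha_0$ with $\alpha_0+c\alpha_1$ for a real $c$ outside a countable set; this does not affect \eqref{eq.common}.

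Pick $\tau_0$ with $(0,\beta_{\tau_0})$ regular. By \eqref{eq.common}, for $t$ large and $\tau$ in a fixed small disk about $\tau_0$, there is a holomorphic family of forms $\omega\in E(x,\alpha_t)$ with constant nonzero class. Write
$$\omega=\Phi\eta,\qquad\Phi=\exp\Bigl(\lambda^{-1}\!\int\theta_x\Bigr),\qquad
\eta\in E(x,\alpha_t-t[\theta_x]).$$
Choose a local section $Q$ of $X\to B$ away from $D$ and from the zeros of $\theta$. For $e$ large, $\partial/\partial x$ lifts to a vector field $\partial$ tangent to $D$, with a pole of order at most $e$ along $Q$. Since $[\omega]$ is constant, its Lie derivative is exact: $\partial\omega=d(\Phi u)$, where $u$ is a section of $L(x,\alpha_t-t[\theta_x])(eQ)$. We take $e$ so large that these sections form a vector bundle. With $a=\partial\int\theta_x$, we obtain
\begin{equation}\label{eq.lambda}
\lambda\,\partial\eta+a\eta=\theta_xu+\lambda\,du.
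\end{equation}
The branches of $a$ are holomorphic away from $Q$, including at the punctures, as the residues of $\theta_x$ are constant.

Let $y(\tau)$ be the coordinates of $\eta$ in a holomorphic frame $\{e_i\}$ of $E$ near $(0,\beta_{\tau_0})$. Restrict \eqref{eq.lambda} to a small disk in the fiber, with a coordinate annihilated by $\partial$, so that $\lambda\partial=\partial/\partial\tau$. The equation says that
$$\sum y_i'e_i-\theta_xu-\lambda\,du=O(|y|),$$
uniformly in $t$. As a linear map of $(y',u)$, the left hand side converges to $\sum y_i'e_i-\theta u$. The limit is injective: if it vanishes, $u$ has no pole at $Q$ and is a section of $L_\tau$, hence zero. Therefore, $|y'|+|u|\le C|y|$ with $C$ independent of $t$. Normalize so that $|y(\tau_0)|=1$ and pass to a subsequence. We get a nonzero holomorphic family $\eta_\tau\in E(0,\beta_\tau)$, defined near $\tau_0$, such that
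\begin{equation}\label{eq.limit}
\frac{\partial}{\partial\tau}\bigl(e^{\tau a}\eta_\tau\bigr)=e^{\tau a}\theta u_\tau,
\qquad u_\tau\in H^0\bigl(L_\tau(eQ)\bigr).
\end{equation}
From now on, $a$ is restricted to $X_0$.

\subsection{Counting the zeros}\label{s.zeros}
Let $Z$ be the divisor of zeros of $\theta$, regarded as a section of $K(D)$. For a multivalued form $\eta$, denote by $J(\eta)$ its restriction to the scheme $Z$. It is computed on fixed branches, after division by $dz$ or, at $P_j$, by $z^{s_j(\alpha_0)-k_j-1}dz$. By \eqref{eq.limit}, the vector $c=J(e^{\tau a}\eta_\tau)$ is independent of $\tau$.

The kernel of $\eta\mapsto J(e^{\tau a}\eta)$ on $E(0,\beta_\tau)$ is $\theta\cdot H^0(L_\tau)$. It vanishes unless $n=0$ and $L_\tau$ is trivial, which happens on a discrete set. Hence $c\ne0$. By analytic continuation, $c$ lies in the image of this map for all other $\tau$, and $\eta_\tau$ extends meromorphically to $\C$.

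In fact, there are no poles. The leading coefficient at a pole $\tau_1$ would be a nonzero element of the kernel, that is, a multiple of $\theta$ in $H^0(K\otimes L_{\tau_1})\cong H^0(K)$. This section would deform with $L_\tau$, which forces $v\cup\theta=0$ and contradicts \eqref{eq.avoid}.

Next, we bound the growth. Write $\beta_\tau=\beta'_\tau+\beta''_\tau$, where $\beta'_\tau$ is real and $\beta''_\tau$ is a holomorphic form on $X_0$ of norm $O(1+|\tau|)$. Then
$$\eta_\tau=\exp\Bigl(2\pi i\int\beta''_\tau\Bigr)\eta'_\tau,\qquad
\eta'_\tau\in E(0,\beta'_\tau),\qquad|J(\eta'_\tau)|\le e^{C(1+|\tau|)}.$$
The bundles $L(0,\beta'_\tau)$ differ by flat unitary bundles, so they lie in a compact family of metrized line bundles. If $n=0$, delete from this family a small round ball about the trivial bundle. On the rest, $J$ is injective, and so $\sup\|\eta'_\tau\|\le C|J(\eta'_\tau)|$. Cut $X_0$ into a polygon and put $h(\tau,z)=\eta_\tau(z)/\eta_{\tau_0}(z)$. We conclude that
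\begin{equation}\label{eq.growth}
\log|h(\tau,z)|\le C(1+|\tau|)-\log\|\eta'_{\tau_0}(z)\|.
\end{equation}
The values of $\tau$ excluded for $n=0$ form disjoint disks of bounded radii. By the maximum principle, \eqref{eq.growth} holds for them too, with a larger $C$.

Choose a holomorphic form $\psi$ on $X_0$ with $v\cup\psi\ne0$. Let $\mathfrak n(z,\rho)$ be the number of zeros of the entire function $h(\cdot,z)$ in the disk $|\tau-\tau_0|<\rho$, and put
$$I(\rho)=\int_{X_0}\mathfrak n(z,\rho)\,|\psi|^2.$$
One has $h(\tau_0,z)=1$, and the last term of \eqref{eq.growth} is integrable. Hence, Jensen's formula gives $I(\rho)=O(\rho)$.

On the other hand, let $z_1(\tau),\dots,z_d(\tau)$ be the zeros of the section $\eta_\tau$ of $K(D)\otimes L_\tau$. By Abel's theorem, $\sum\psi(dz_j/d\tau)$ is a nonzero constant. Changing the variables and using the Cauchy--Schwarz inequality, we get
$$I(\rho)=\int_{|\tau-\tau_0|<\rho}\sum_j|\psi(dz_j/d\tau)|^2\,|d\tau|^2\ge C'\rho^2,\qquad C'>0.$$
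This contradiction proves Lemma~\ref{lem.v}.\qed

\section{Galois conjugates}\label{S.proofs}

We now prove the theorems. Assume that, for some $(g,n)$, there is a sequence of fibrations with essential sporadic characters whose restrictions $\chi_j$ to the fibers have orders tending to infinity. These characters have finite order by \cite{ACM}. After a base change, each of them is trivial on the factor $\pi_1(B)$ of the chosen splitting. By \eqref{eq.HS}, the space $H^1(F,\chi_j)$ then contains a nonzero invariant vector defined over $\Qb$.

\subsection{The limit torus}\label{s.equi}
For each fibration, choose $b$ as in \S\ref{s.unitary} and a basis as in Proposition~\ref{prop.tame}. Then all $\chi_j$ are points of one compact torus. Pass to a subsequence such that each character of this torus is either trivial on almost all $\chi_j$ or nontrivial on almost all of them. The characters of the first kind cut out a closed subgroup, which contains almost all $\chi_j$ and is therefore infinite. Let $T$ be its identity component, $V\ne0$ the Lie algebra of $T$, and $\TT$ the complexification of $T$. We can assume that all $\chi_j$ lie in one coset $\zeta T$, where $\zeta$ has finite order.

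Put $p=(2^r)!$ and, for $\sigma\in\Gal(\Qb/\Q)$, define
$$\iota_\sigma(u)=\sigma(\zeta)\,u^p,\qquad u\in\TT.$$
There are finitely many such maps. Choose $u_j\in T$ with $\iota_1(u_j)=\chi_j$, so that $\iota_\sigma(\sigma u_j)=\sigma\chi_j$.

A \emph{$\sigma$-chamber} is a connected component of the set of $u\in T$ with $\iota_\sigma(u)$ essential. The chambers are open, finite in number, and independent of $j$. A point of a $\sigma$-chamber is \emph{good} (for the $j$-th fibration) if both functions $\dim W_b^\pm(\iota_\sigma(u))$ are constant near it in $T$. The good points are dense.

\begin{lemma}\label{lem.equi}
Given a constant $C_0$, the following holds for all large $j$. For any number field $\Bbbk\supset\Q(\zeta)$ of degree at most $C_0$, any $\sigma$, and any $\sigma$-chamber, there is $\sigma'\in\sigma\Gal(\Qb/\Bbbk)$ such that $\sigma'u_j$ is a good point of this chamber.
\end{lemma}

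\begin{proof}
By the choice of $T$, the value at $u_j$ of any nontrivial character of $T$ is a root of unity whose order $m$ tends to infinity. Its average over a coset of $\Gal(\Qb/\Bbbk)$ has modulus at most $C_0\sqrt m/\varphi(m)$, by the bound for Gauss sums. Hence, the sets $\sigma\Gal(\Qb/\Bbbk)u_j$ become equidistributed in $T$, uniformly in $\Bbbk$ and $\sigma$.

By Proposition~\ref{prop.tame}, the points that are not good form a set with empty interior belonging to a fixed definable family. If $T$ is divided into $M^{\dim T}$ equal cubes, such a set meets $O(M^{\dim T-1})$ of them, uniformly in the family, see \cite{YC}. Thus, for a fixed large $M$ and every $j$, each chamber contains a cube consisting of good points. For $j$ large, each of the orbits above meets every cube.
\end{proof}

Take $C_0=p\,[\Q(\zeta):\Q]$ and fix one large $j$. Write $\chi=\chi_j$ and $u_0=u_j$, and let $c\in H^1(F,\chi)$ be a nonzero invariant vector defined over $\Qb$.

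Some conjugate $\sigma u_0$ is good, and $W(\sigma\chi)$ contains $\sigma c$ by Lemma~\ref{lem.unitary}. Hence, one of the spaces $W^\pm$ is nonzero at all nearby torsion points of $\sigma(\zeta)T$. Proposition~\ref{prop.torus}, applied at $\sigma\chi$ or its inverse, gives a finite index subgroup $\Gamma\subset\pi_1(B)$ fixing $V$ pointwise. As $\Gamma$ also fixes $\chi$, it fixes all characters $\iota_\sigma(u)$.

\subsection{The idempotents}
The representations of $\Gamma$ on $H^1(F,\iota_\sigma(u))$, for $\iota_\sigma(u)\ne1$, form an algebraic family defined over $\Q(\zeta)$. Consider the algebra spanned by $\Gamma$ over the field $\Qb(\TT)$, and let $\cI_\sigma$ be the set of its central idempotents. It has at most $2^r$ elements, and $\sigma(\cI_1)=\cI_\sigma$. Hence, all elements of $\cI_1$ are defined over a field $\Bbbk\supset\Q(\zeta)$ of degree at most $C_0$.

\begin{lemma}\label{lem.idem}
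For each $\sigma$-chamber there is $P\in\cI_\sigma$ that is regular at every good point $u$ of the chamber and has image $(W_b^+\oplus W_b^-)(\iota_\sigma(u))$ there. If $u$ is any torsion point of the chamber at which $P$ is regular, the image of $P(u)$ lies in $W(\iota_\sigma(u))$.
\end{lemma}

\begin{proof}
Let $\mathbb A=\alpha_0+V_\C$ be the universal covering of $\sigma(\zeta)\TT$. A lift of the chamber to $\mathbb A$ determines the integers $k_j$. Consider the spaces $W_b^+(\alpha)$ and $\overline{W_b^+(-\bar\alpha)}$, the latter defined with the integers $-1-k_j$. They are holomorphic subbundles of $H^1(F,\chi_\alpha)$ once proper analytic subsets are removed from $\mathbb A$. Let $P(\alpha)$ be the projection onto their sum along the annihilator of the corresponding sum in $H^1(F,\chi_\alpha^{-1})$. At a good point, the ranks are generic and the two spaces are orthogonal and definite, so $P$ is holomorphic there. Thus, $P$ is single-valued and holomorphic on $\mathbb A$ away from proper analytic subsets.

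Over a dense Zariski open subset $Y\subset\sigma(\zeta)\TT$, the algebras spanned by $\Gamma$ form a vector bundle, and their central idempotents form a finite \'etale covering of degree at most $2^r$. Both can be defined over $\Qb$. By Lemma~\ref{lem.unitary}, $P$ takes values in this covering at the good torsion points over $Y$, and hence identically. Therefore, it extends to a section of the covering over the preimage of $Y$ in $\mathbb A$.

This preimage is connected, so there are at most $2^r$ sections. The lattice of deck translations permutes them, and its $p$-th multiple acts trivially. Thus, $P$ descends to a section over $\iota_\sigma^{-1}(Y)\subset\TT$. Such a section is a component of a finite \'etale covering; hence, it is algebraic and defined over $\Qb$. This proves the first statement.

For the second one, approach $u$ by good points. The Hodge decomposition at $b$ is continuous in the chamber, and the conditions defining $W_b^\pm$ are closed. Hence, the image of $P(u)$ lies in $W_b^+\oplus W_b^-$, which equals $W$ at a torsion point.
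\end{proof}

\subsection{Proof of Theorem~\ref{th.main}}\label{s.proof}
Let $\Pi\in\cI_1$ be the product of all idempotents $\sigma^{-1}(P)$, where $\sigma\in\Gal(\Qb/\Q)$ and $P$ is attached to a $\sigma$-chamber by Lemma~\ref{lem.idem}.

\emph{The idempotent $\Pi$ is regular at $u_0$, and $\Pi(u_0)c=c$.} Indeed, given $\sigma$ and $P$, choose $\sigma'$ by Lemma~\ref{lem.equi}. Then $\sigma^{-1}(P)=\sigma'^{-1}(P)$, as this idempotent is defined over $\Bbbk$. Further, $P$ is regular at $\sigma'u_0$, where its image $W(\sigma'\chi)$ contains the invariant vector $\sigma'c$. Applying $\sigma'^{-1}$, we see that each factor of $\Pi$ is regular at $u_0$ and fixes $c$.

\emph{A finite index subgroup of $\Gamma$ acts on the image of $\Pi$ by commuting operators.} Let $u\in\TT$ be a torsion point such that $\iota_1(u)$ is essential and all elements of $\cI_1$ are regular at $u$. These points are Zariski dense. For each $\sigma$, one has $\sigma(\Pi)=P\,\sigma(\Pi)$, where $P$ is attached to the $\sigma$-chamber containing $\sigma u$. By Lemma~\ref{lem.idem}, all Galois conjugates of the representation of $\Gamma$ on the image of $\Pi(u)$ are unitary. This representation preserves a lattice over a ring of algebraic integers, coming from the cohomology with coefficients in that ring. Hence, its image is finite.

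By Jordan's theorem, there is an integer $k>0$, depending on $r$ only, such that the $k$-th powers of any two elements of a finite subgroup of $GL_r(\C)$ commute. By density, the same is true for the action of $\Gamma$ on the image of $\Pi$ over $\Qb(\TT)$, and for the Zariski closure of this action. In the identity component of the closure, the $k$-th powers are dense. Thus, this component is abelian, and its preimage $\Gamma'\subset\Gamma$ is the subgroup required.

Near $u_0$, the images of $\Pi(u)$ form a vector bundle on which $\Gamma'$ acts by commuting operators. The joint eigenvalues of commuting matrices vary continuously, and the trivial character of $\Gamma'$ occurs at $u_0$, on the vector $c$. Hence, there are characters $\nu_u$ of $\Gamma'$ occurring in $H^1(F,\iota_1(u))$ and tending to $1$ as $u\to u_0$.

Let $U'$ be the base change defined by $\Gamma'$. By \eqref{eq.HS}, the characters $\iota_1(u)\nu_u^{-1}$ lie in $\Sigma(U')$. They tend to the original character and differ from it for $u\ne u_0$ close to $u_0$. As $\dim\TT>0$, that character is not sporadic. This contradiction proves the existence of $N(g,n)$.

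Finally, $\pi_1(F)$ has a bounded number of characters of order at most $N(g,n)$. By \eqref{eq.HS}, each nontrivial one has at most $r$ extensions lying in $\Sigma(U)$.\qed

\subsection{Proof of Theorem~\ref{th.irr} and Corollary~\ref{cor.plane}}\label{s.irr}
We first translate pencils into maps of coverings.

\begin{lemma}\label{lem.pencil}
Let $\chi$ be an essential character of finite order that is a non-isolated point of $\Sigma(U)$, and let $m$ be its order on $\pi_1(F)$. Then the cyclic covering of $U$ defined by $\chi$ has a morphism to a smooth projective curve of genus at least $\varphi(m)/2$, nonconstant on the components of general fibers.
\end{lemma}

\begin{proof}
By \cite{ACM}, one has $\chi=f^*\psi$, where $f\colon U\to\mathcal C$ is an orbifold pencil and $H^1(\pi_1^{\mathrm{orb}}(\mathcal C),\psi)\ne0$. The image of $f_*$ has finite index, so $\psi$ has finite order, a multiple of $m$. Since $\chi$ is nontrivial on the fibers, $f$ is nonconstant on a general fiber. Each puncture of $\mathcal C$ is then the image of a puncture of $F$; hence, $\psi$ is nontrivial at it.

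It follows that the cohomology of $\psi$ is an eigenspace in $H^1(C,\C)$, where $C$ is the smooth compactification of the covering of $\mathcal C$ defined by $\psi$. The conjugate eigenspaces are also nonzero, so $2g(C)\ge\varphi(m)$. The morphism required is the lift of $f$.
\end{proof}

In the setting of Theorem~\ref{th.irr}, remove finitely many fibers and make a base change dominating $\tilde B$. We obtain a fibration of type $(g,n)$, with $D$ a union of sections, and an abelian covering of it with connected fibers and group $G$. The compactified fiber $\tilde F$ is a general fiber of $\tilde S\to\tilde B$. The monodromy invariants in $H^1(\tilde F,\C)$ have dimension at least $2(q(\tilde S)-g(\tilde B))$.

Decompose this space under $G$. Each eigenspace has dimension at most $2g+n$. For a nontrivial character $\chi$ of $G$, fill in the sections at which $\chi$ is trivial. The result is a fibration $U_\chi$ of type $(g,n')$, $n'\le n$, on which $\chi$ is essential, and the corresponding eigenspace of invariants is $H^1(U_\chi,\chi)$. If it is nonzero, Theorem~\ref{th.main} and Lemma~\ref{lem.pencil} show that the order $m$ of $\chi$ satisfies $m\le N(g,n')$ or $\varphi(m)\le2\gamma$. Since $G$ is generated by $2g+n$ elements, the number of such characters is bounded. This proves the theorem.

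For the corollary, blow up $O$ and add the exceptional curve to $R$. A general line through $O$ meets the resulting curve at no more than $n+1$ points. All fibers of the ruling are reduced, and none lies in the branch locus. Hence, $\tilde B\to\mathbb P^1$ is unramified and $\tilde B=\mathbb P^1$.\qed

\subsection{The base change is necessary}\label{s.example}
Let $m\ge5$ be odd, and consider the surface
$$U'=\{(y_1,y_2,z):\ y_1^2-1=z^m(y_2^2-1)\ne0,\ \ z^m\ne1,\ \ z\ne-1\}.$$
The function $z$ fibers it by conics with six punctures. The involution $(y_1,y_2,z)\mapsto(y_2,y_1,1/z)$ is free on the base, so the quotient $U$ is a fibration of type $(0,6)$.

The function $(z+1)^m(y_2^2-1)$ is an invariant unit. Its $m$-th root defines a character $\chi$ of $\pi_1(U)$. On a fiber, the function has four simple zeros and two double poles. Hence, $\chi$ is essential and has order $m$ on the fiber.

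Let $C$ be the curve $w^m=y^2-1$. Setting $z=w_1/w_2$, we see that the $m$-th root above is $w_1+w_2$. Thus, the covering defined by $\chi$ is birational to the symmetric square of $C$, whose first cohomology is $H^1(C)$. Every nontrivial character of $\Z/m$ occurs in $H^1(C,\C)$, so $\chi\in\Sigma(U)$.

Any two independent holomorphic $1$-forms on the symmetric square have nonzero wedge product. Therefore, it admits no dominant map to a curve of genus at least two. By Lemma~\ref{lem.pencil}, the point $\chi$ is isolated in $\Sigma(U)$. On the double covering $U'$, it comes from each of the two pencils $y_1$ and $y_2$.

\end{document}
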